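\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{\textbf{Tail functionals of trawl processes: limit laws for all powers $p\ge1$ and arbitrary memory}}
\author{Claude}
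\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The serial dependence of a trawl process is encoded in its trawl function $a$. We study the plug-in estimator of $\Lambda_t(g)=\int_t^\infty g(a(s))\dd s$ from high-frequency data over a growing time span. For $g(x)=|x|^p$, Sauri \cite{Sauri} proved a central limit theorem when $p>3$ and conjectured a non-centred Gaussian limit when $p=3$. We prove the conjecture and find the bias, the rate and the limit law for every $p\ge1$. Only four moments are needed, and no assumption is placed on the smoothness or the decay of the trawl function. For twice differentiable $g$ vanishing to second order at zero, a bias correction without tuning parameters restores the usual rate. We also derive the null distribution of Sauri's statistic for finite-range dependence and obtain a consistent test with the correct asymptotic level.
\end{abstract}

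\section{Introduction}

A trawl process is obtained by sliding a planar set along the time axis and recording the mass that a L\'evy basis gives to it \cite{BN11,BNLSV}. The resulting process $X$ is stationary and infinitely divisible. If the basis has unit variance, the autocovariance of $X$ at lag $h\geq0$ is $\int_h^\infty a(s)\dd s$, where the \emph{trawl function} $a$ describes the height of the set. Since $a$ need only be continuous, non-increasing and integrable, correlations may decay arbitrarily slowly.

Non-parametric inference on $a$ from a sample $(X_{i\Delta_n})_{i=0}^n$ begins with Sauri and Veraart \cite{SV}. They estimate $a$ by differencing the sample autocovariance function, and prove pointwise asymptotic normality at rate $\sqrt{T_n}$, where $T_n=n\Delta_n$. Sauri \cite{Sauri} inserts a version $\hat a$ of this estimator into
\[
\Lambda_t(g)=\int_t^\infty g(a(s))\dd s ,
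\]
and denotes the resulting Riemann sum over all available lags by $\Lambda^n_t(g)$. For $g(x)=|x|^p$, the statistic is consistent if $p>2$, while $\Lambda_0^n(g)$ converges to twice its target if $p=2$. His Theorem 6 is a functional central limit theorem (CLT) for $p>3$. It assumes $2p$ moments and a strictly negative, polynomially decaying derivative of $a$. For $p=3$ he reports tightness and conjectures a non-centred Gaussian limit \cite[Remark 2]{Sauri}. He reaches smaller powers by discarding lags, with a window whose admissible size depends on the memory of $X$. The null distribution of his statistic for finite-range dependence is left open \cite[Remark 3]{Sauri}.

\subsection*{Main contributions}

The obstacle for $p\le3$ is the noise in $\hat a$ at large lags, which accumulates over the whole range $[0,T_n]$. We prove a CLT for this accumulated noise, with an explicit centring (Theorem \ref{thm:noise}). It leads to the expansion
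\[
\Lambda^n_t(|\cdot|^p)\approx\Lambda_t(|\cdot|^p)+\mathfrak b_p\,T_n^{1-p/2}+T_n^{-1/2}Z_t+T_n^{(1-p)/2}W ,
\]
where $\mathfrak b_p$ is explicit and $(Z,W)$ is Gaussian. The larger of the two random terms gives the limit law, and both contribute when $p=2$ (Theorem \ref{thm:power}). This holds for all $p\ge1$, which is exactly the range in which the target is finite for every trawl function. The case $p=3$ proves the conjecture. Theorem \ref{thm:smooth} treats general smooth $g$, gives a feasible bias correction, and shows that one window works for every memory. Corollary \ref{cor:test} settles the testing problem. All results hold for every trawl function under four moments.

Sums of \emph{squared} sample autocovariances have been studied in discrete time. See Xiao and Wu \cite{XW} for a growing number of lags. For all lags, see Deo and Chen \cite{DC} on Gaussian series and Katz and Ramirez \cite{KR} on independent signs. We know of no such result for general non-linear functions. Our proof combines Stein's equation and an inequality of Skorokhod-integral type (see \cite{NP} for both) with a diagram count in the tradition of Breuer and Major \cite{BM}. The partition of the plane into cells is taken from \cite{SV,Sauri}.

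\subsection*{Outline of the paper}

Section 2 fixes the notation. Section 3 states the limit theorems and the test, and Section 4 proves them. The cumulants that make up the asymptotic variance are evaluated in the appendix.

\section{Preliminaries}

We write $\|\cdot\|_r$ for $L^r$ norms, $\cum$ for joint cumulants, $\cum_r$ for the $r$th cumulant, and $\N$ for a standard normal variable. The arrow $\Rightarrow$ means weak convergence in the Skorokhod space $\mathcal D([0,H])$, where $H>0$ is arbitrary.

Let $L$ be a homogeneous L\'evy basis on $\R^2$ with seed $L'$ and L\'evy measure $\nu$. Thus $L$ takes independent values on disjoint sets, and $L(B)$ has the characteristic exponent of $L'$ multiplied by $\Leb(B)$. We take $L$ in its L\'evy--It\^o form, assume $\Var(L')=1$, and put $\mathfrak K_4=\int x^4\nu(\mathrm dx)$. A trawl function is a continuous, non-increasing, integrable $a:[0,\infty)\to[0,\infty)$ with $a(0)>0$. Note that $sa(s)\to0$ as $s\to\infty$. The trawl process is
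\[
X_t=L(A_t),\qquad A_t=\{(s,y):s\le t,\ 0\le y\le a(t-s)\}.
\]

The limits are expressed through
\[
b(s)=\sgn(s)a(|s|),\qquad R=-b*b,\qquad R_0=R(0)=2\|a\|_2^2 .
\]
The function $R$ is continuous, integrable and positive definite, and $\int R=0$. Let $Y$ be a centred stationary Gaussian process with covariance $R$. Put
\[
\Sigma_a(s,r)=\mathfrak K_4\,a(s\vee r)+R(s-r)-R(s+r),\qquad s,r\ge0 .
\]
This is the kernel $\Sigma_a$ of \cite{Sauri}, written differently. Let $G(\phi)$, $\phi\in L^1(\R_+)$, be centred and jointly Gaussian with $\E G(\phi)G(\tilde\phi)=\iint\phi(s)\Sigma_a(s,r)\tilde\phi(r)\dd s\dd r$, and set $Z_*=G(2a)$. Since $b$ is odd,
\begin{equation}\label{eq:varZ}
\Var Z_*=2\|R\|_2^2+4\mathfrak K_4\iint a(s)a(r)a(s\vee r)\dd s\dd r .
\end{equation}

We use the Leonov--Shiryaev formula \cite{LS}. If random variables with all moments are arranged in rows, the joint cumulant of the row products equals $\sum_\pi\prod_{B\in\pi}\cum(B)$. The sum is over the partitions $\pi$ of the entries that connect all rows. Define Hermite polynomials by $\sum_k\He_k(z;\sigma^2)t^k/k!=\exp(tz-\sigma^2t^2/2)$. Suppose that each row consists of $k$ copies of a centred variable $\xi$, both depending on the row, and replace $\xi^k$ by $\He_k(\xi;\Var\xi)$. The generating function shows that the formula remains true once we omit the partitions having a two-element block inside a row.

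\section{Estimating tail functionals of trawl functions}

Let $\Delta_n\to0$ and $T_n=n\Delta_n\to\infty$, and write $t_l=l\Delta_n$. As in \cite{Sauri}, put $\bar X_n=n^{-1}\sum_{k<n}X_{t_k}$ and
\[
\hat a(s)=-\frac1{T_n}\sum_{k=l}^{n-1}(X_{t_{k-l}}-\bar X_n)(X_{t_{k+1}}-X_{t_k}),\qquad t_l\le s<t_{l+1}.
\]
Given a window $N_n\le n$, the two estimators of $\Lambda_t(g)$ are
\[
\Lambda^n_t(g)=\Delta_n\sum_{l=[t/\Delta_n]}^{n-1}g(\hat a(t_l)),\qquad
\bar\Lambda^n_t(g)=\Delta_n\sum_{l=[t/\Delta_n]}^{N_n-1}g(\hat a(t_l)).
\]
The following is assumed throughout.

\begin{assumption}\label{as}
$\E(L'^4)<\infty$ and $n\Delta_n^3\to0$.
\end{assumption}

\subsection{Limit theorems for $\Lambda^n(g)$ and $\bar\Lambda^n(g)$}

We start with the noise. Let $\bar a_l=\Delta_n^{-1}\int_{t_l}^{t_{l+1}}a$ and $\xi_l=\sqrt{T_n}(\hat a(t_l)-\bar a_l)$. For a function $f$ and $x\in(0,1]$, put
\[
m_f(x)=\E f(\sqrt{xR_0}\,\N),\qquad \beta_f(x)=m_f'(x)/R_0 .
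\]
Define
\[
W_n(f)=\sqrt{T_n}\Big(\frac1n\sum_{l=0}^{n-1}f(\xi_l)-\int_0^1m_f(x)\dd x\Big),\qquad
G_n(\phi)=\int_0^{T_n}\phi(s)\,\xi_{[s/\Delta_n]}\dd s ,
\]
and
\[
\mathcal K(x,y)=4\|R\|_2^2\,(x+y-1)^++2\Var(Z_*)\big[x\wedge y+(x+y-1)^+\big].
\]

\begin{theorem}\label{thm:noise}
Let $f$ be continuous on $\R$ and $\mathcal C^1$ on $\R\setminus\{0\}$, with $|f'(z)|\le C(1+|z|)^q$ for some $C,q$. Then, jointly for finitely many $\phi\in L^1(\R_+)$, $(W_n(f),G_n(\phi))$ converges in law to a centred Gaussian vector $(W(f),G(\phi))$ with
\begin{align}
\Var W(f)&=\int_0^1\!\!\int_\R\Cov\big(f(\sqrt xY_0),f(\sqrt xY_s)\big)\dd s\dd x
+\int_0^1\!\!\int_0^1\beta_f(x)\beta_f(y)\mathcal K(x,y)\dd x\dd y,\label{eq:varW}\\
\Cov(W(f),G(\phi))&=2\int_0^1x\beta_f(x)\dd x\;\Cov(Z_*,G(\phi)).\label{eq:covW}
\end{align}
\end{theorem}

For $f(z)=z^2$ we have $\beta_f=1$, and these formulas give
\begin{equation}\label{eq:zeta}
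W(z^2)=Z_*+\zeta,\qquad \zeta\sim N\big(0,\tfrac43\|R\|_2^2\big)\ \text{ independent of }G .
\end{equation}

Let $Z(g)$ be the continuous version of $Z_t(g)=G(\one_{[t,\infty)}\,g'\circ a)$. This is the limit process of \cite[Theorem 6]{Sauri}. The bias of our estimators is described by
\[
B_n(g,v)=T_n\int_0^1\E g\big(\sqrt{xv/T_n}\,\N\big)\dd x,\qquad v\geq0,
\]
and by $\bar B_n(g,v)$, which is the same expression with the integral taken over $[1-N_n/n,1]$. Put $\hat R_0=\Lambda^n_0(z^2)$.

\begin{theorem}\label{thm:smooth}
Let $g\in\mathcal C^2$ satisfy $g(0)=g'(0)=0$, and let $g''$ have polynomial growth. Then:
\begin{enumerate}
\item $\sqrt{T_n}\big(\Lambda^n(g)-\Lambda(g)-B_n(g,R_0)\big)\Rightarrow Z(g)+\frac12g''(0)(Z_*+\zeta)$.
\item $\sqrt{T_n}\big(\Lambda^n(g)-B_n(g,\hat R_0)-\Lambda(g)\big)\Rightarrow Z(g)+\frac14g''(0)\zeta$.
\item If $N_n/n\to0$, $N_n\Delta_n\to\infty$ and $\sqrt{T_n}\Lambda_{N_n\Delta_n}(g)\to0$, then
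\[
\sqrt{T_n}\big(\bar\Lambda^n(g)-\bar B_n(g,\hat R_0)-\Lambda(g)\big)\Rightarrow Z(g).
\]
The choice $N_n=\lceil\sqrt{T_n}/\Delta_n\rceil$ meets these conditions for every trawl function.
\end{enumerate}
\end{theorem}

The limiting case of \cite{Sauri} follows from part 1 and dominated convergence, using $\E|\N|^3=2\sqrt{2/\pi}$.

\begin{corollary}\label{cor:cubic}
Suppose in addition that $g(z)=\mathrm O(|z|^3)$ as $z\to0$. Then $\mathfrak s_n=\sqrt{T_n}B_n(g,R_0)$ is bounded, and $\sqrt{T_n}(\Lambda^n(g)-\Lambda(g))-\mathfrak s_n\Rightarrow Z(g)$. If $g(z)/|z|^3\to c_\pm$ as $z\to0\pm$, then
\[
\sqrt{T_n}\big(\Lambda^n(g)-\Lambda(g)\big)\Rightarrow Z(g)+\frac{8(c_++c_-)}{5\sqrt\pi}\,\|a\|_2^3 .
\]
\end{corollary}

For powers we can go below the range of Theorem \ref{thm:smooth}.

\begin{theorem}\label{thm:power}
Let $g(z)=|z|^p$ with $p\ge1$. Put $\mathfrak b_p=\frac2{p+2}R_0^{p/2}\E|\N|^p$. Then
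\[
T_n^{((p\wedge2)-1)/2}\Big(\Lambda^n(g)-\Lambda(g)-\mathfrak b_pT_n^{1-p/2}\Big)\Rightarrow
\begin{cases}
Z(g),&p>2,\\
Z(g)+Z_*+\zeta,&p=2,\\
W(g),&1\le p<2 .
\end{cases}
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Assumption \ref{as} leaves little room. The asymptotic variance contains $\mathfrak K_4$. Moreover, $\Lambda^n(g)$ is constant on $[0,\Delta_n)$, while $\Lambda(g)$ moves there by about $\Delta_ng(a(0))$. If $g(a(0))\ne0$, a continuous limit at rate $\sqrt{T_n}$ therefore forces $n\Delta_n^3\to0$.
\item In Corollary \ref{cor:cubic} some condition like the existence of $c_\pm$ is needed. For $g(z)=|z|^3\cos(\log|z|)$ one finds $\mathfrak s_n=\mathrm{Re}(c\,T_n^{-\mathbf i/2})$ with $c\ne0$. This has no limit when $\Delta_n=n^{-1/2}$.
\item We do not treat $0<p<1$, where $\Lambda_t(g)$ can be infinite.
\end{enumerate}
\end{remark}

\subsection{A test for finite-range dependence}

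By \cite[Proposition 1]{Sauri}, $X$ is $H$-dependent exactly when $a(H)=0$. Let $H_n=\lceil H/\Delta_n\rceil\Delta_n$ and $\Psi^n(g)=\Lambda^n_0(g)-\Lambda^n_{H_n}(g)$. Apart from the rounding of $H$, the statistic proposed in \cite{Sauri} is
\[
\tau_{n,p}=\Lambda^n_{H_n}(g)/\Psi^n(g),\qquad g(z)=|z|^p .
\]
Put also $\hat b(s)=\sgn(s)\hat a(|s|)\one_{|s|<H_n}$ and
\[
\mathcal T_n=\sqrt{3T_n/4}\;\frac{\Lambda^n_{H_n}(z^2)-\Psi^n(z^2)}{\|\hat b*\hat b\|_2}.
\]

\begin{corollary}\label{cor:test}
Suppose that $a(H)=0$. For $p\ge2$ and $\theta_p=\mathfrak b_p/\Lambda_0(g)$,
\[
\sqrt{T_n}\big(T_n^{p/2-1}\tau_{n,p}-\theta_p\big)\overset d\to\frac{W(g)-\theta_pZ_0(g)}{\Lambda_0(g)},
\]
and the limit is a non-degenerate normal variable. Moreover $\mathcal T_n\overset d\to\N$. If instead $a(H)>0$, then $\mathcal T_n\to+\infty$ in probability.
\end{corollary}

\section{Proofs}

We first write $\xi_l$ as a quadratic form in independent variables. We then prove an approximate integration by parts formula for sums over lags. This reduces Theorem \ref{thm:noise} to polynomial $f$ and to finite-range processes with bounded jumps, where cumulants can be counted. The remaining results are deduced at the end.

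We write $T=T_n$, $\Delta=\Delta_n$ and $x_l=1-l/n$, and take $n$ large. The symbol $\lesssim$ hides constants independent of $n$ and of the lags. Assumption \ref{as} gives $\Delta=\mathrm o(T^{-1/2})$.

\subsection{Preliminary estimates and decompositions}

The set $\bigcup_{k\le n}A_{t_k}$ has area $\mathrm O(T)$, and $T\nu(|x|>T^{1/4})\to0$. With probability tending to one, the sample is therefore unaffected if we delete the jumps of $L$ larger than $T^{1/4}$ in absolute value. Also, $\hat a$ does not change when a constant is added to $X$. \emph{From now on $L$ is centred and these jumps are deleted.} The variance $v_n$ of the seed satisfies $1-v_n=\mathrm o(T^{-1/2})$, and its $r$th cumulant is $\mathrm O(T^{(r-4)^+/4})$.

For an interval of integers $I\subset\{0,\dots,n\}$, let $\mathcal P_I$ be the set of points that belong to $A_{t_k}$, $0\le k\le n$, exactly when $k\in I$. Put $\mu_I=\Leb(\mathcal P_I)$ and $\eps_I=L(\mathcal P_I)$. The $\eps_I$ are independent and $X_{t_k}=\sum_{I\ni k}\eps_I$. With $\gamma_j=\int_{|t_j|}^\infty a$ and $b_j=\Delta^{-1}\int_{t_j}^{t_{j+1}}b$,
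\begin{equation}\label{eq:gamma}
\sum_{I\ni k,k'}\mu_I=\gamma_{k-k'},\qquad\gamma_j-\gamma_{j+1}=\Delta b_j .
\end{equation}
Define
\begin{equation}\label{eq:K}
\begin{aligned}
K_l(I,J)&=\sum_{k=l}^{n-1}\one_I(k-l)\,[\one_J(k)-\one_J(k+1)]\\
&=\one_I(\max J-l)\one_{n\notin J}-\one_I(\min J-1-l)\\
&=\one_J((\min I+l)\wedge n)-\one_J((\max I+l+1)\wedge n).
\end{aligned}
\end{equation}
Then $K_l\in\{0,\pm1\}$, $K_l(I,I)=\one_{|I|>l,\,n\notin I}$ and $\sum_I\mu_IK_l(I,I)=Tx_l\bar a_l$. Hence
\begin{equation}\label{eq:dec}
\xi_l=Q_l+d_l+T^{-1/2}\bar X_n(X_{t_n}-X_{t_l})+\sqrt T(v_nx_l-1)\bar a_l ,
\end{equation}
where
\[
Q_l=T^{-1/2}\sum_{I\ne J}K_l(I,J)\eps_I\eps_J,\qquad d_l=T^{-1/2}\sum_IK_l(I,I)(\eps_I^2-\E\eps_I^2).
\]

For non-negative weights $\mu$ on the intervals, set
\[
\|\mu\|=\max_{k\le n}\sum_{I\ni k}\mu_I+\frac1\Delta\max_{k<n}\Big(\sum_{\max I=k}\mu_I+\sum_{\min I=k+1}\mu_I\Big).
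\]
The cell areas satisfy $\|\mu\|\le\|a\|_1+2a(0)$. This is why the memory of $X$ plays no role below.

\begin{lemma}\label{lem:K}
Let $\mu,\mu'$ be non-negative weights.
\begin{enumerate}
\item[(i)] $\sum_I\mu_I\le(1+T)\|\mu\|$. For fixed $I$, the intervals $J$ with $K_l(I,J)\neq0$ or $K_l(J,I)\ne0$ have total weight at most $4\|\mu\|$.
\item[(ii)] $\sum_{I,J}\mu_I\mu'_J|K_l(I,J)|\le Tx_l\|\mu\|\|\mu'\|$.
\item[(iii)] $\sum_l|K_l(I,J)|\le2|I|$ and, for $1\le m\le n$,
\[
\sum_{I,J}\mu_I\mu_J'\Big(\sum_{l=n-m}^{n-1}|K_l(I,J)|\Big)^2\le5(m+1)^2\|\mu\|\|\mu'\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim in (i), sort the intervals by their minimum. For the second, the last two lines of \eqref{eq:K} show that $J$ must contain one of four given points. Part (ii) follows from the first line.

If $n\notin J$, then $l\mapsto K_l(I,J)$ is the difference of the indicators of two intervals of length $|I|$, shifted by $|J|$. So $\sum_l|K_l(I,J)|\le2(|I|\wedge|J|)$. If $n\in J$, the sum is at most $|I|$. For $l\ge n-m$ we may replace $I$ by $I'=I\cap[0,m]$ and $J$ by $J'=J\cap[n-m,n]$. The squared sum in (iii) is then at most $4|I'||J'|+(m+1)|I'|\one_{n\in J}$. Finally, $\sum_I\mu_I|I'|\le(m+1)\|\mu\|$, and likewise for $J'$.
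\end{proof}

We next separate large jumps and long lifetimes. Fix $D\geq1$ with $a(D)<a(0)$. Let $\eps_{I,1}$ be the part of $\eps_I$ that comes from $\{y>a(D)\}$ and from the Gaussian component and the compensated jumps of size at most $D$. Let $\eps_{I,2}=\eps_I-\eps_{I,1}$, and put
\[
\mu_{I,1}=\Leb(\mathcal P_I\cap\{y>a(D)\}),\qquad \mu_{I,2}=\mu_I-\mu_{I,1}+\mu_I\int_{|x|>D}x^4\nu(\mathrm dx).
\]
The strip $\{y\le a(D)\}$ corresponds to the trawl function $a\wedge a(D)$. Hence $\|\mu_{\cdot,2}\|\le\eta_D$, where $\eta_D$ does not depend on $n$ and tends to $0$ as $D\to\infty$. Also $\mu_{I,1}=0$ if $(|I|-1)\Delta>D$. The variables $\eps_i$, $i=(I,c)$, $c\in\{1,2\}$, are centred and independent, and
\begin{equation}\label{eq:cumeps}
|\cum_r(\eps_i)|+|\E\eps_i^r|\lesssim\mu_iT^{(r-4)^+/4},\qquad r\ge2 .
\end{equation}
Unless stated otherwise, constants do not depend on $D$. Let $Q_l'$ and $d_l'$ be defined like $Q_l$ and $d_l$, with $\eps_{I,1}$ in place of $\eps_I$.

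For a pair $e=\{i,j\}$ write $\eps_e=\eps_i\eps_j$ and $\mu_e=\mu_i\mu_j$. If $I,J$ are the underlying intervals, put $k_l(e)=(|K_l(I,J)|+|K_l(J,I)|)\one_{I\ne J}$. A \emph{form at lag $l$} is a variable
\[
U=\sum_eu_e,\qquad u_e=T^{-1/2}\mathsf u(e)\eps_e,\qquad |\mathsf u(e)|\le k_l(e),
\]
with $\mathsf u$ deterministic. Examples are $Q_l$, $Q_l'$ and $Q_l-Q_l'$. Its size is $\langle U\rangle=T^{-1}\sum_e\mu_e|\mathsf u(e)|$, and $\langle U\rangle\lesssim x_l$ by Lemma \ref{lem:K}(ii).

For a function $F$ of the $\eps_i$, let $F^i$ be its value with $\eps_i$ set to $0$, and put $\nabla_iF=F-F^i$. For a set $B$ of indices, $F^B$ and $\nabla_BF$ denote the iterated operations. For a form $V=\sum_ev_e$ and $e=\{i,j\}$, put
\begin{gather*}
\Gamma_V=\sum_i(\nabla_iV)^2+\sum_ev_e^2,\qquad \rho_V^4=\sum_i(\nabla_iV)^4+\sum_ev_e^4,\\
\alpha_e=(\nabla_iV-v_e)(\nabla_jV-v_e).
\end{gather*}

\begin{lemma}\label{lem:cum}
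Let $U,V$ be forms at lag $l$. Let $\Pi=U$ and $d=1$, or let $\Pi$ be $\sum_i\nabla_iU\nabla_iV$ or $\sum_eu_ev_e$ and $d=2$. Then
\begin{equation}\label{eq:cumPi}
|\cum_r(\Pi)|\lesssim\langle U\rangle\,T^{1-(dr\wedge4)/2}\qquad\text{whenever }dr\ge2 .
\end{equation}
In particular $U$ has bounded moments, and $\E\Gamma_V^r\lesssim\langle V\rangle$ for all integers $r\ge1$. Moreover,
\begin{equation}\label{eq:rho}
\E\rho_V^4+\E\sum_{e:\,k_l(e)\ne0}\alpha_e^2\lesssim1/T .
\end{equation}
\end{lemma}

\begin{proof}
In each case $\Pi$ is a sum over the labellings by indices of a connected graph with $d$ edges. Expand $\cum_r(\Pi)$ by the Leonov--Shiryaev formula applied to the $2dr$ factors $\eps_i$. A block contributes only if it has at least two elements, all with the same index. Identifying vertices accordingly gives a connected multigraph with $dr$ edges. It has no loops, because the kernels vanish on the diagonal. Thus each block has at most $dr$ elements, and $\sum_B(|B|-4)^+\le2(dr-4)^+$.

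By \eqref{eq:cumeps}, each vertex carries at least one factor $\mu_i$, and further factors are bounded. Choose a spanning tree containing an edge with kernel $\mathsf u$, and bound the kernels off the tree by $2$. Sum over the leaves one by one with Lemma \ref{lem:K}(i), until only the chosen edge is left. That edge gives $\mathrm O(T\langle U\rangle)$. The total is $\mathrm O(\langle U\rangle T^{1-dr/2+(dr-4)^+/2})$, which is \eqref{eq:cumPi}.

Next, $\nabla_iV=T^{-1/2}\eps_iY_i$, where $Y_i$ is linear in the other variables. Lemma \ref{lem:K}(i) gives $\E Y_i^4\lesssim1$, also after one more variable is set to zero. Hence $\E(\nabla_iV)^4\lesssim\mu_i/T^2$ and $\E v_e^4+\E\alpha_e^2\lesssim\mu_e/T^2$. Summing proves \eqref{eq:rho}.
\end{proof}

Let $\mathcal F_q$ be the class of locally Lipschitz $f$ with $|f'(z)|\le(1+|z|)^q$ almost everywhere. Put $\sigma_l^2=\E Q_l^2$. For a set $\cL$ of lags and $N\le n$, define
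\begin{align*}
S_n(f;\cL)&=\frac\Delta{\sqrt T}\sum_{l\in\cL}\big[f(Q_l)-\E f(\sigma_l\N)\big],\\
W_n(f;N)&=\frac\Delta{\sqrt T}\sum_{l<N}f(\xi_l)-\sqrt T\int_{1-N/n}^1m_f(x)\dd x .
\end{align*}
Thus $W_n(f;n)=W_n(f)$.

\begin{lemma}\label{lem:reduce}
All moments of $\xi_l$ are bounded, and $\max_l\|\xi_l-Q_l-d_l\|_2\to0$. Further,
\begin{equation}\label{eq:sigma}
|\sigma_l^2-R_0x_l|\lesssim x_l(\Delta+1-v_n+\bar a_l)+1/T .
\end{equation}
Uniformly in $f\in\mathcal F_q$ and $N\le n$, $\E|W_n(f;N)-S_n(f;\{l<N\})|\to0$.
\end{lemma}

\begin{proof}
We go through the terms in \eqref{eq:dec}. For $r\geq2$, \eqref{eq:cumeps} gives
\[
|\cum_r(d_l)|\lesssim T^{-r/2}\,T^{(2r-4)/4}\,T\bar a_l=\bar a_l .
\]
By Cauchy--Schwarz, for every $h>0$,
\[
\limsup_n\frac{\Delta}{\sqrt T}\sum_l\sqrt{\bar a_l}\le\Big(\int_h^\infty a\Big)^{1/2},
\]
so the left side is zero. Next, $\bar X_n=\sum_I\lambda_I\eps_I$ with $0\le\lambda_I\le1$ and $\sum_I\mu_I\lambda_I^2=n^{-2}\sum_{k,k'<n}\gamma_{k-k'}\to0$. Hence $\|\bar X_n\|_4\to0$, and the third term is $\mathrm o(T^{-1/2})$ in $L^2$. Its moments are bounded because $\|X_0\|_r\lesssim T^{1/4}$. The fourth term is at most $\mathrm o(1)\bar a_l+T^{-1/2}t_l\bar a_l$ in absolute value, and $sa(s)\to0$. This proves the first two claims, and also
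\begin{equation}\label{eq:xiQ}
\frac\Delta{\sqrt T}\sum_l\|\xi_l-Q_l\|_2\to0 .
\end{equation}

We have $T\sigma_l^2=v_n^2\sum_{I\ne J}\mu_I\mu_J[K_l(I,J)^2+K_l(I,J)K_l(J,I)]$. Including $I=J$ changes this by $\mathrm O(Tx_l\bar a_l)$. Put $\omega_j=(n-l-|j|)^+$. By \eqref{eq:gamma} and summation by parts,
\begin{align*}
\sum_{I,J}\mu_I\mu_JK_l(I,J)^2&=\Delta\sum_j\omega_j\gamma_j(b_j-b_{j-1})\\
&=\Delta^2\sum_j\omega_jb_j^2+\Delta\sum_j(\omega_j-\omega_{j+1})\gamma_{j+1}b_j
=Tx_l(R_0+\mathrm O(\Delta))+\mathrm O(1).
\end{align*}
The last step uses that $b$ is integrable and of bounded variation, and that $sb(s)$ is bounded. Similarly,
\[
\Big|\sum_{I,J}\mu_I\mu_JK_l(I,J)K_l(J,I)\Big|=\Delta^2\Big|\sum_j\omega_jb_{l+j}b_{l-j}\Big|\lesssim Tx_l\bar a_l ,
\]
since one of $l\pm j$ is at least $l$. This proves \eqref{eq:sigma}.

Dividing \eqref{eq:sigma} by $\sqrt{x_l}$ and averaging gives $n^{-1}\sum_l|\sigma_l-\sqrt{R_0x_l}|=\mathrm o(T^{-1/2})$. For $f\in\mathcal F_q$, the map $\sigma\mapsto\E f(\sigma\N)$ is Lipschitz on bounded sets. In particular, the Riemann sums of $m_f$ have error $\mathrm O(1/n)$. Also $\E|f(\xi_l)-f(Q_l)|\lesssim\|\xi_l-Q_l\|_2$. The last claim now follows from \eqref{eq:xiQ}.
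\end{proof}

\subsection{Integration by parts over all lags}

Bounding the terms of $S_n(f;\cL)$ one at a time gives only $\mathrm O(\sqrt T)$. The next lemma captures the cancellation. For a form $V$ and a continuous $w\ge0$, put $w^*(V)=\sup\{w(z):|z-V|\le5\rho_V\}$.

\begin{lemma}\label{lem:ibp}
For $l\in\cL$, let $U_l,V_l$ be forms at lag $l$, and let $\psi_l$ have a locally Lipschitz derivative. Suppose that $|\psi_l'|+|\psi_l''|\le w$ almost everywhere, where $w$ is continuous and of polynomial growth. Put
\[
\mathfrak a=\max\|\psi_l(V)\|_2,\qquad\mathfrak w=\max\|w^*(V)\|_4,\qquad
\mathfrak m^2=\frac1{T^2}\sum_e\mu_e\Big(\Delta\sum_{l\in\cL}|\mathsf u_l(e)|\Big)^2 ,
\]
where the maxima run over $l\in\cL$ and over the forms $V=V_l$ and $V=V_l^e$ for all pairs $e$. Then, with a constant independent of $\psi_l$ and $w$,
\begin{multline*}
\E\Big|\frac\Delta{\sqrt T}\sum_{l\in\cL}\big(U_l\psi_l(V_l)-\E[U_lV_l]\,\psi_l'(V_l)\big)\Big|\\
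\lesssim\mathfrak m\,\mathfrak a+\mathfrak w\Big(\mathfrak m\max_l\langle V_l\rangle^{1/4}+\frac{|\cL|}n\max_l\langle U_l\rangle^{1/4}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
\textbf{Step 1: One lag.} Drop $l$, and put $F=\psi(V)$ and $w^*=w^*(V)$. For $e=\{i,j\}$ we have $F-F^e=\nabla_iF+\nabla_jF-\nabla_eF$. Therefore
\[
UF=\sum_eu_eF^e+\sum_i\nabla_iU\,\nabla_iF-\sum_eu_e\nabla_eF .
\]
Write $V=V^e+s_i+s_j+v_e$ with $s_i=\nabla_iV-v_e$, so that $\alpha_e=s_is_j$. Then
\[
\nabla_eF=\psi(V)-\psi(V-v_e)+\int_0^{s_i}\!\!\int_0^{s_j}\psi''(V^e+y+z)\dd z\dd y .
\]
All arguments lie within $5\rho_V$ of $V$. Taylor's formula gives
\[
|\nabla_iF-\psi'(V)\nabla_iV|\le w^*(\nabla_iV)^2,\qquad|\nabla_eF-\psi'(V)v_e|\le w^*(v_e^2+|\alpha_e|).
\]
Let $\Pi=\sum_i\nabla_iU\nabla_iV-\sum_eu_ev_e$, whose mean is $2\E[UV]-\E[UV]=\E[UV]$. By Cauchy--Schwarz,
\[
\Big|UF-\E[UV]\psi'(V)-\sum_eu_eF^e\Big|\lesssim w^*|\Pi-\E\Pi|+w^*\,\Gamma_U^{1/2}\Big(\rho_V^4+\sum_{k_l(e)\ne0}\alpha_e^2\Big)^{1/2}.
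\]
By Lemma \ref{lem:cum} and H\"older's inequality, the right side has expectation $\mathrm O(\mathfrak w\langle U\rangle^{1/4}T^{-1/2})$. Multiplying by $\Delta/\sqrt T$ and summing over $\cL$ gives the last term in the assertion.

\textbf{Step 2: The main term.} It remains to bound $T^{-1}\sum_e\eps_eF_e$, where
\[
F_e=\Delta\sum_{l\in\cL}\mathsf u_l(e)\psi_l(V_l^e)
\]
does not involve the two variables indexed by $e$. If $j\in e'\setminus e$, then $\E[\eps_eF_e^j\,\eps_{e'}F_{e'}]=0$, because $\eps_j$ appears only as a linear factor. Repeating this observation gives
\[
\E[\eps_eF_e\,\eps_{e'}F_{e'}]=\E[\eps_e\nabla_{e'\setminus e}F_e\cdot\eps_{e'}\nabla_{e\setminus e'}F_{e'}].
\]
For given $e$ and $B$, at most two pairs $e'$ satisfy $e'\setminus e=B$. Hence
\[
\E\Big(\sum_e\eps_eF_e\Big)^2\lesssim\sum_e\mu_e\|F_e\|_*^2,\qquad\text{where}\quad\|F\|_*^2=\sum_{|B|\le2}\E(\nabla_BF)^2 .
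\]
For any of the forms $V$ in the statement, $|\nabla_i\psi(V)|\le w^*|\nabla_iV|$ and $|\nabla_e\psi(V)|\le w^*(|v_e|+|\alpha_e|)$. Moreover $\sum_e\alpha_e^2\lesssim\Gamma_V^2$. Thus
\[
\|\psi_l(V)\|_*\lesssim\mathfrak a+\mathfrak w\|\Gamma_V^{1/2}+\Gamma_V\|_4\lesssim\mathfrak a+\mathfrak w\langle V_l\rangle^{1/4}.
\]
The triangle inequality for $\|F_e\|_*$ completes the proof.
\end{proof}

We apply the lemma to the solution of Stein's equation
\begin{equation}\label{eq:stein}
z\psi(z)-\sigma^2\psi'(z)=f(z)-\E f(\sigma\N).
\end{equation}
With $\N_{t,z}=tz+\sigma\sqrt{1-t^2}\,\N$, this solution and its derivatives are
\begin{equation}\label{eq:psi}
\psi(z)=\int_0^1\E f'(\N_{t,z})\dd t,\qquad
\psi'(z)=\int_0^1\frac{t\,\E[\N f'(\N_{t,z})]}{\sigma\sqrt{1-t^2}}\dd t,\qquad
\sigma^2\psi''=\psi+z\psi'-f'.
\end{equation}
To check \eqref{eq:stein}, integrate $\partial_t\E f(\N_{t,z})$ over $[0,1]$. For $f\in\mathcal F_q$ and bounded $\sigma>0$,
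\begin{equation}\label{eq:psibound}
|\psi^{(j)}(z)|\lesssim\sigma^{-j}(1+|z|)^q,\qquad j=0,1,2 .
\end{equation}
This is immediate for $j=0,1$. For $j=2$ and $z\geq0$, the last identity in \eqref{eq:psi} gives
\[
\psi'(z)=\sigma^{-2}\int_0^\infty \ee^{-zs/\sigma^2}\ee^{-s^2/2\sigma^2}(f'-\psi)(z+s)\dd s ,
\]
so that $|z\psi'(z)|\lesssim(1+z)^q$. The case $z<0$ is symmetric. If $f$ is a polynomial, then $\psi$ is a polynomial in $(z,\sigma^2)$.

\begin{lemma}\label{lem:unif}
The following hold uniformly in $f\in\mathcal F_q$.
\begin{enumerate}
\item[(i)] If $\cL\subset\{l:x_l\le\delta\}$ with $\delta\le1$, then $\E|S_n(f;\cL)|\lesssim\delta^{1/4}+T^{-1/4}$.
\item[(ii)] If $N_n/n\to0$, then $\E|S_n(f;\{l<N_n\})|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lags with $t_l<T^{1/4}$ or $t_l>T-T^{1/4}$ contribute $\mathrm O(T^{-1/4})$, and we discard them. For the others, \eqref{eq:sigma} shows that $\sigma_l^2/x_l\to R_0$ uniformly. We use Lemma \ref{lem:ibp} with $U_l=V_l=Q_l$, and with $\psi_l$ solving \eqref{eq:stein} for $\sigma=\sigma_l$.

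(i) Consider the lags with $\lambda/2<x_l\le\lambda$. They number at most $\lambda n$, and Lemma \ref{lem:K} gives $\mathfrak m\lesssim\lambda$ and $\langle Q_l\rangle\lesssim\lambda$. Since $\rho_V\le\Gamma_V^{1/2}$ has bounded moments, \eqref{eq:psibound} gives $\mathfrak a\lesssim1$ and $\mathfrak w\lesssim1/\lambda$. These lags therefore contribute $\mathrm O(\lambda^{1/4})$. Sum over $\lambda=2^{-j}\delta$, $j\ge0$.

(ii) Now $\mathfrak a+\mathfrak w\lesssim1$, so the bound is $\mathrm O(\mathfrak m+N_n/n)$. By Lemma \ref{lem:K}(iii), pairs containing an index $(I,2)$ contribute $\mathrm O(\eta_D)$ to $\mathfrak m^2$. The other pairs with $\mu_e\neq0$ have $\Delta\sum_lk_l(e)\lesssim D$. By Lemma \ref{lem:K}(ii), they contribute $\mathrm O(DN_n/n)$. Let $n\to\infty$ and then $D\to\infty$.
\end{proof}

\subsection{Polynomials of finite-range processes}

Fix $D$, and let $n$ be so large that $T^{1/4}>D$. Let $v'$ be the variance of the seed with jumps cut at $D$. The $\eps_{I,1}$ have the same joint law as the cell variables of a trawl process with trawl function $a'=v'(a-a(D))^+$ and a unit-variance seed with all moments. Neither depends on $n$. As $D\to\infty$, $a'\to a$ in $L^1$ and uniformly, and the fourth cumulant $\mathfrak K_4'$ of the seed tends to $\mathfrak K_4$.

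Let $S_n'$ and $G_n'$ be defined like $S_n$ and $G_n$, with $Q_l'$, $\|Q'_l\|_2$ and $Q_l'+d_l'$ in place of $Q_l$, $\sigma_l$ and $\xi_l$. For $0<\delta<1$ put
\[
\cL_\delta=\{l:t_l\ge T^{1/4},\ x_l>\delta\}.
\]

\begin{lemma}\label{lem:poly}
Let $P$ be a polynomial, and let $\phi$ be bounded with compact support. Then $(S_n'(P;\cL_\delta),G_n'(\phi))$ converges in law to a centred Gaussian vector. Its covariance is that of Theorem \ref{thm:noise} for $P$ and $(a',\mathfrak K_4')$, with $x$ and $y$ integrated over $[\delta,1]$.
\end{lemma}

\begin{proof}
In this proof and in the appendix we drop the primes and write $\xi_l=Q_l+d_l$. We write $\mu_I$ for the cell areas of the new process and $\kappa_r$ for the cumulants of its seed. Constants may depend on $D,\delta,P,\phi$. Call a lag \emph{long} if it lies in $\cL_\delta$, and \emph{short} if $t_l$ is at most the right end of the support of $\phi$. For long lags, $d_l=0$.

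\textbf{Step 1: Graphs.} For $r\ge2$, the Leonov--Shiryaev formula gives
\begin{equation}\label{eq:graph}
\cum(\xi_{l_1},\dots,\xi_{l_r})=T^{-r/2}\sum_{\mathcal G}\prod_v\kappa_{\deg v}\sum_{(I_v)}\prod_v\mu_{I_v}\prod_{e=1}^rK_{l_e}(I_{e^-},I_{e^+}).
\end{equation}
Here $\mathcal G$ runs over the connected directed multigraphs with edges $1,\dots,r$ and all degrees at least two, and edge $e$ goes from $e^-$ to $e^+$. Summation along a spanning tree shows that each term is $\mathrm O(T^{1-r/2})$.

Intervals of positive weight have bounded duration, so a non-zero summand requires $\Delta(\min I_{e^+}-\min I_{e^-})=t_{l_e}+\mathrm O(1)$. Thus a term vanishes unless
\begin{equation}\label{eq:cycle}
\sum_{e\in\mathcal C}\pm t_{l_e}=\mathrm O(1)\quad\text{for every cycle $\mathcal C$ of $\mathcal G$},
\end{equation}
with signs given by the orientations. In particular, a long edge is never a loop.

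\textbf{Step 2: Hermite expansion.} With $c_k(\sigma)=\E P^{(k)}(\sigma\N)$,
\[
S_n(P;\cL_\delta)=\sum_{k\geq1}M_k,\qquad M_k=\frac\Delta{\sqrt T}\sum_{l\in\cL_\delta}\frac{c_k(\sigma_l)}{k!}\He_k(\xi_l;\sigma_l^2),
\]
where the sum over $k$ is finite. By Lemma \ref{lem:app}(ii) in the appendix, $\sigma_l^2=R_0x_l+\mathrm o(1)$ and
\[
\E M_1^2\to\int_\delta^1x\,c_1(\sqrt{R_0x})^2\dd x\int_\R R=0 .
\]
The means of the other $M_k$ tend to zero. This is trivial for $k=2$. For $k\ge4$ we have $\E\He_k(\xi_l;\sigma_l^2)=\mathrm O(1/T)$, since only blocks of size at least three occur. For $k=3$, \eqref{eq:cycle} leaves only three parallel edges, and
\[
\sum_{I,J}\mu_I\mu_JK_l(I,J)^3=\sum_{I,J}\mu_I\mu_JK_l(I,J)=0
\]
by \eqref{eq:gamma} and \eqref{eq:K}.

\textbf{Step 3: Counting.} Consider the joint cumulant of $m\ge2$ variables. Let $m_1$ of them be of the type $M_k$ with $k\ge2$; these give \emph{long rows} with $k$ entries. Let the others equal $G_n(\phi)$; these give \emph{short rows} with one entry. Expand over connected partitions with no singletons and no two-element block inside a row. Then expand each block by \eqref{eq:graph}.

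Fix a partition and one graph for each block. By \eqref{eq:cycle}, certain integer linear forms in the $m_1$ long lags must be bounded. We may assume that none of them is a non-zero multiple of a single lag, as the term then vanishes for large $n$. Let $\mathfrak r$ be the rank of these forms, and let $\mathfrak g=\sum_B(|B|-2)/2$. After summation over the lags, the term is
\[
\mathrm O(T^{m_1/2-\mathfrak r-\mathfrak g}).
\]
We claim that $\mathfrak r+\mathfrak g\ge m_1/2$, with equality only if $m=2$ and the partition consists of
\begin{enumerate}
\item[(a)] one block made of two short rows; or
\item[(b)] two-element blocks joining two long rows; or
\item[(c)] one block made of a long row with $k=2$ and a short row; or
\item[(d)] one block made of two long rows with $k=2$.
\end{enumerate}

If $m_1=0$, there is one block and the claim is clear. Let $m_1\ge1$, and let $\mathcal A$ be the set of long rows that meet a two-element block. Such a block is a double edge, so it ties the lags of two different long rows. The resulting forms have rank at least $|\mathcal A|/2$, with equality only if they match the rows of $\mathcal A$ in pairs.

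Let $\mathcal B$ be the set of long rows outside $\mathcal A$ that meet a block of exactly three entries, all long and not all in one row. The graph of such a block is a triangle or a triple edge. Each of its rows therefore has a non-zero coefficient in a form involving at most three rows. Repeatedly add such a form for a row of $\mathcal B$ that has not yet appeared in a chosen form. This gives $\mathfrak r\ge|\mathcal A|/2+|\mathcal B|/3$.

Credit $1/2$ to each row of $\mathcal A$ and $1/3$ to each row of $\mathcal B$. In addition, share $(|B|-2)/2$ equally among the long entries of each block $B$ with $|B|\geq3$. The total credit is at most $\mathfrak r+\mathfrak g$. The share of an entry is $1/6$ if $B$ consists of three long entries. It is $1/4$ if $B$ consists of four long entries, or of two long entries and one short entry. In all other cases it exceeds $1/4$. A row of $\mathcal B$ thus receives at least $2/3$. A long row outside $\mathcal A\cup\mathcal B$ either contains a whole block of size three, or has at least two entries with share at least $1/4$. It receives at least $1/2$. This proves the inequality.

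Under equality, $\mathcal B=\emptyset$, $\mathfrak r=|\mathcal A|/2$, and every long row receives exactly $1/2$. If $\mathcal A\ne\emptyset$, its rows meet only two-element blocks and are matched in pairs, so connectedness gives (b). Suppose that $\mathcal A=\emptyset$, so that $\mathfrak r=0$. A row that is itself a block would be isolated. Hence every long row has two entries, each with share $1/4$. The graph of a block containing such an entry has no bridge: a bridge needs a cycle on each side, and there are too few edges because long edges are not loops. Since $\mathfrak r=0$, no long row has exactly one entry in this block. Connectedness now gives (c) or (d), and the claim is proved.

\textbf{Step 4: The limit.} All cumulants of order at least three tend to zero, and the covariances come from (a)--(d). We evaluate them with Lemma \ref{lem:app}. Case (a) gives $\Var G(\phi)$. Case (b), together with the vanishing term $k=1$, gives
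\[
\int_\delta^1\!\!\int_\R\sum_{k\ge1}\frac{c_k(\sqrt{R_0x})^2}{k!}(xR(s))^k\dd s\dd x .
\]
By Mehler's formula this is the first term of \eqref{eq:varW}. Since $c_2(\sqrt{R_0x})/2=\beta_P(x)$, case (c) gives \eqref{eq:covW} and case (d) gives the second term of \eqref{eq:varW}. The method of moments completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noise}}

By linearity and the Cram\'er--Wold device, it suffices to consider one $\phi$. As $\max_l\|\xi_l\|_2\lesssim1$, we may assume that $\phi$ is bounded with compact support. By Lemma \ref{lem:reduce}, we may replace $W_n(f)$ by $S_n(f;\{l<n\})$. We make three approximations.

\textbf{Step 1: Extreme lags.} Lags with $t_l<T^{1/4}$ are negligible. By Lemma \ref{lem:unif}(i),
\[
\limsup_n\E|S_n(f;\{l<n\})-S_n(f;\cL_\delta)|\lesssim\delta^{1/4}.
\]

\textbf{Step 2: Polynomials.} Fix $\delta$, on which constants may now depend. The functions $\ee^{-|z|}P(z)$, with $P$ a polynomial, are dense in $C_0(\R)$. Indeed, if a finite signed measure $\pi$ annihilates them, the Fourier transform of $\ee^{-|z|}\pi(\mathrm dz)$ is analytic in a strip and has all derivatives zero at the origin. Given $\epsilon\in(0,1)$, modify $f'$ on $[-\epsilon,\epsilon]$ by linear interpolation and approximate the result. This gives a polynomial $P$ with $P(0)=f(0)$ and
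\[
|f'(z)-P'(z)|\lesssim\epsilon\,\ee^{|z|}+\one_{|z|\le\epsilon}.
\]

On $\cL_\delta$, the $\sigma_l$ stay in the interior of a fixed compact interval $\mathcal J\subset(0,\infty)$. Let $\psi_l$ solve \eqref{eq:stein} for $f-P$ and $\sigma_l$. We have $\mathbb P(|\N_{t,z}|\le\epsilon)\lesssim\epsilon(1-t^2)^{-1/2}$. So \eqref{eq:psi} and Cauchy--Schwarz give
\[
|\psi_l(z)|+|\psi_l'(z)|+|\psi_l''(z)|\lesssim\sqrt\epsilon\,\ee^{2|z|}+(2-|z|/\epsilon)^+ .
\]
By \eqref{eq:psibound}, the left side also has a polynomial bound, which depends on $P$. Let $w$ be the minimum of the two bounds. Then $\sup_{\sigma\in\mathcal J}\|w(\sigma\N)\|_4\lesssim\epsilon^{1/4}$.

Take any sequence of the forms $V=Q_l$ or $V=Q_l^e$ with $l\in\cL_\delta$. We have $\|V-Q_l\|_2\lesssim T^{-1/2}$. By Lemma \ref{lem:cum}, the cumulants of $V$ of order at least three tend to zero, $\rho_V\to0$ in probability, and $V$ and $\rho_V$ have bounded moments. Passing to subsequences along which $\|V\|_2$ converges, we obtain $\limsup_n(\mathfrak a+\mathfrak w)\lesssim\epsilon^{1/4}$. Since $\mathfrak m\lesssim1$, Lemma \ref{lem:ibp} yields
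\[
\limsup_n\E|S_n(f-P;\cL_\delta)|\lesssim\epsilon^{1/4}.
\]

\textbf{Step 3: Finite range.} Fix $P$, on which constants may now depend. Put $U_l=Q_l-Q_l'$. Every pair occurring in $U_l$ contains an index $(I,2)$, so Lemma \ref{lem:K} gives $\langle U_l\rangle+\mathfrak m^2\lesssim\eta_D$. For $\theta\in[0,1]$, let $V_l=Q_l'+\theta U_l$, $s_l=\|V_l\|_2$ and $h_l=\E[U_lV_l]=\mathrm O(\eta_D^{1/2})$. Then
\[
\partial_\theta\big[P(V_l)-\E P(s_l\N)\big]=\big[U_lP'(V_l)-h_lP''(V_l)\big]+h_l\big[P''(V_l)-\E P''(s_l\N)\big].
\]
Apply Lemma \ref{lem:ibp} to the first bracket with $\psi_l=P'$. Apply it to the second term with both forms equal to $V_l$, and with $\psi_l$ equal to $h_l$ times the polynomial solution of \eqref{eq:stein} for $P''$ and $s_l$. Integration over $\theta$ gives
\[
\E|S_n(P;\cL_\delta)-S_n'(P;\cL_\delta)|\lesssim\eta_D^{1/4}.
\]
Moreover, $\E U_l^2\lesssim\eta_D$ and $\E(d_l-d_l')^2\lesssim T^{-1}\sum_I\mu_{I,2}\lesssim\eta_D$. By Lemma \ref{lem:reduce}, $\limsup_n\E|G_n(\phi)-G_n'(\phi)|\lesssim\eta_D^{1/2}$.

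\textbf{Step 4: Conclusion.} The covariance in Lemma \ref{lem:poly} converges to that of the theorem as $D\to\infty$, then $\epsilon\to0$, then $\delta\to0$. The first limit holds because $R'\to R$ in $L^1$ and uniformly. For the other two, put $\sigma^2=R_0x$. Mehler's formula and differentiation of the normal density give
\[
|\Cov(f(\sqrt xY_0),\tilde f(\sqrt xY_s))|\le\frac{|R(s)|}{R_0}\|f(\sigma\N)\|_2\|\tilde f(\sigma\N)\|_2,\qquad
\beta_f(x)=\frac{\E[(\N^2-1)f(\sigma\N)]}{2\sigma^2}.
\]
Now use $|f-P|\lesssim\epsilon\,\ee^{|z|}$ and $|\beta_f(x)|\lesssim x^{-1/2}$. Since each approximation error vanishes in $L^1$ in the iterated limit, the theorem follows from Lemma \ref{lem:poly} and \cite[Theorem 3.2]{Bill}. \qed

\subsection{Proof of Theorems \ref{thm:smooth} and \ref{thm:power} and of Corollary \ref{cor:test}}

Let $N=n$ or $N=N_n$, and let $\sum'$ denote summation over $[t/\Delta]\le l<N$. All remainders below are uniform in $t\in[0,H+1]$. Each $g$ under consideration is Lipschitz on $[0,a(0)]$. Since $a$ is monotone,
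\begin{equation}\label{eq:riemann}
\Delta{\sum}'g(\bar a_l)=\Lambda_t(g)-\Lambda_{N\Delta}(g)+\mathrm O(\Delta).
\end{equation}
If $|g(z)|\lesssim z^p$ on $[0,a(0)]$ with $p\geq1$, then
\begin{equation}\label{eq:tail}
|\Lambda_h(g)|\lesssim a(h)^{p-1}\int_h^\infty a=\mathrm o(h^{1-p}),\qquad h\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\omega(u)=\sup\{|g''(r+s)-g''(r)|:0\le r\le a(0),\,|s|\le u\}$. This function has polynomial growth, and $\omega(0+)=0$. For $0\le y\le a(0)$,
\[
|g(y+z)-g(y)-g'(y)z-g(z)|=\Big|\int_0^y\!\!\int_0^z[g''(r+s)-g''(r)]\dd s\dd r\Big|\le y|z|\,\omega(|z|).
\]
Take $y=\bar a_l$ and $z=\xi_l/\sqrt T$. We have $\Delta\sum_l\bar a_l\le\|a\|_1$ and $\max_l\E[|\xi_l|\omega(|\xi_l|/\sqrt T)]\to0$. Put $f_n(z)=Tg(z/\sqrt T)$, and note that the lags with $t_l\le H+1$ contribute $\mathrm O_{\mathbb P}(T^{-1/2})$ to $W_n(f_n;N)$. With \eqref{eq:riemann} we obtain
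\begin{equation}\label{eq:expansion}
\sqrt T\Big(\Delta{\sum}'g(\hat a(t_l))-\Lambda_t(g)+\Lambda_{N\Delta}(g)-B\Big)=Z^n_t+W_n(f_n;N)+\mathrm o_{\mathbb P}(1).
\end{equation}
Here $Z_t^n=\Delta\sum'g'(\bar a_l)\xi_l$, and $B$ is $B_n(g,R_0)$ or $\bar B_n(g,R_0)$ according to $N$.

Since $g'$ is locally Lipschitz and $g'(0)=0$, we have $Z_t^n=G_n(\one_{[t,\infty)}g'\circ a)+\mathrm o_{\mathbb P}(1)$ for each $t$. Also, for $s,t\le H$,
\[
|Z_t^n-Z_s^n|^2\lesssim(|t-s|+\Delta)\,\Delta\sum_{t_l\le H}\xi_l^2 ,
\]
and $\Delta\sum_{t_l\le H}\xi_l^2=\mathrm O_{\mathbb P}(1)$. So $Z^n$ is tight with continuous limits. By Theorem \ref{thm:noise}, $Z^n\Rightarrow Z(g)$ jointly with $W_n(z^2)$ and $G_n(2a)$.

For some $q$,
\[
|f_n'(z)-g''(0)z|\le|z|\,\omega(|z|/\sqrt T)\le\mathrm o(1)(1+|z|)^q
\]
uniformly in $z$. Lemmas \ref{lem:reduce} and \ref{lem:unif}(i), with $\delta=1$, give $W_n(f_n)=\frac12g''(0)W_n(z^2)+\mathrm o_{\mathbb P}(1)$. Part 1 now follows from \eqref{eq:zeta}, \eqref{eq:expansion}, and \eqref{eq:tail} with $p=2$.

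For $g(z)=z^2$ we have $\Lambda_0(g)=B_n(g,R_0)=R_0/2$. Hence $\sqrt T(\hat R_0-R_0)\to2Z_*+\zeta$ in law, jointly with the above. Furthermore,
\[
\partial_vB_n(g,v)=\frac12\int_0^1x\,\E g''\big(\sqrt{xv/T}\,\N\big)\dd x\to\frac{g''(0)}4
\]
locally uniformly in $v$. Subtracting $\frac14g''(0)(2Z_*+\zeta)$ from the limit in part 1 gives part 2.

In part 3, $W_n(f_n;N_n)\to0$ in probability by Lemmas \ref{lem:reduce} and \ref{lem:unif}(ii). Also $\partial_v\bar B_n(g,v)=\mathrm O(N_n/n)$ locally uniformly. So \eqref{eq:expansion} gives the convergence. The claim about the window follows from \eqref{eq:tail} with $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
For $p\ge2$ this is Theorem \ref{thm:smooth}, since $B_n(g,R_0)=\mathfrak b_pT^{1-p/2}$. Let $1\le p<2$, $N=n$ and $y_l=\sqrt T\bar a_l$. Then
\[
T^{(p-1)/2}\Lambda^n_t(g)=\frac\Delta{\sqrt T}{\sum}'|y_l+\xi_l|^p .
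\]
We have $\big||y+z|^p-|y|^p-|z|^p\big|\lesssim(|y|\wedge|z|)(|y|\vee|z|)^{p-1}$. Replacing each summand by $y_l^p+|\xi_l|^p$ therefore causes an error whose expectation is at most a constant times
\[
\frac\Delta{\sqrt T}\sum_l(y_l\wedge y_l^{p-1})\lesssim\Delta\sum_l(\bar a_l\wedge T^{p/2-1})\to0 .
\]
The sum of the $y_l^p$ is handled by \eqref{eq:riemann} and \eqref{eq:tail}. The sum of the $|\xi_l|^p$ gives $\sqrt T\mathfrak b_p+W_n(g)+\mathrm o_{\mathbb P}(1)$. Theorem \ref{thm:noise} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Let $a(H)=0$. Then $\bar a_l=0$ for $t_l\ge H_n$, so
\[
T^{(p-1)/2}\Lambda^n_{H_n}(g)=\sqrt T\mathfrak b_p+W_n(g)+\mathrm o_{\mathbb P}(1).
\]
Subtracting \eqref{eq:expansion} at $t=H_n$ from the same expansion at $t=0$ gives $\sqrt T(\Psi^n(g)-\Lambda_0(g))=Z_0^n+\mathrm o_{\mathbb P}(1)$. The limit of $\tau_{n,p}$ follows from Theorem \ref{thm:noise} and the delta method.

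To see that it is non-degenerate, let $u$ be uniform on $[0,1]$. The kernel $2[x\wedge y+(x+y-1)^+]-4xy$ is the covariance function of $x\mapsto\one_{u<x}+\one_{u>1-x}$, and $\beta_g\ge0$. By \eqref{eq:varW} and \eqref{eq:covW}, the variance of $W(g)$ given $G$ is therefore at least the first term of \eqref{eq:varW}. That term is positive, because the Hermite expansion of $g$ contains only even orders.

For $p=2$, the two expansions and \eqref{eq:zeta} give $\sqrt T(\Lambda^n_{H_n}(z^2)-\Psi^n(z^2))\to\zeta$ in law. Under both hypotheses, $\hat b\to b_H:=b\one_{[-H,H]}$ in $L^1\cap L^2$ in probability, by Lemma \ref{lem:reduce}. Young's inequality gives $\|\hat b*\hat b\|_2\to\|b_H*b_H\|_2\in(0,\infty)$, and this limit equals $\|R\|_2$ under the null hypothesis. Hence $\mathcal T_n\overset d\to\N$. If $a(H)>0$, Theorem \ref{thm:power} shows that $\Lambda^n_{H_n}(z^2)-\Psi^n(z^2)\to2\Lambda_H(z^2)>0$ in probability.
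\end{proof}

\appendix
\section{The asymptotic covariances}

We keep the setting and notation of the proof of Lemma \ref{lem:poly}.

\begin{lemma}\label{lem:app}
Let $l,l'$ be long lags and $j,j'$ short lags. For a large constant $C$, and uniformly in the lags:
\begin{enumerate}
\item[(i)] $\Cov(\xi_j,\xi_{j'})=\Sigma_a(t_j,t_{j'})+\mathrm o(1)$.
\item[(ii)] $\Cov(\xi_l,\xi_{l'})=x_lR(t_l-t_{l'})+\mathrm o(1)$, and the covariance is zero if $|t_l-t_{l'}|>C$.
\item[(iii)] $\sqrt T\cum(\xi_l,\xi_l,\xi_j)=4x_l\int_0^\infty a(r)\Sigma_a(r,t_j)\dd r+\mathrm o(1)$.
\item[(iv)] $T\cum(\xi_l,\xi_l,\xi_{l'},\xi_{l'})$ is bounded. It equals $\mathcal K(x_l,x_{l'})+\mathrm o(1)$ provided that $|it_l-i't_{l'}|>C$ for all $i,i'\in\{1,2\}$. This excludes only a fraction $\mathrm O(1/T)$ of the pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a graph in \eqref{eq:graph} that satisfies \eqref{eq:cycle}. Place its vertices on the line along a spanning tree, so that $e^+$ lies $t_{l_e}$ to the right of $e^-$. Call the diameter of this configuration its \emph{span}.

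Labellings that use an interval containing $0$ or $n$ contribute $\mathrm O(1)$, as one sees by rooting the tree at that vertex. For the other labellings, the weights and kernels agree with their translation-invariant versions on $\mathbb Z$, where the sum in \eqref{eq:K} runs over all $k\in\mathbb Z$. Each translation class has $\Delta^{-1}((T-\mathrm{span})^++\mathrm O(1))$ members inside the sample. The inner sum in \eqref{eq:graph} is therefore
\[
(T-\mathrm{span})^+\val(\mathcal G)+\mathrm O(1),
\]
where $\val(\mathcal G)$ is $\Delta^{-1}$ times the sum over translation classes. Two kinds of graphs occur.

\emph{Cycles.} On $\mathbb Z$, summation by parts gives $K_l(I,J)=-K_{-l-1}(J,I)$, so edges can be reversed. For a consistently oriented cycle with $r\geq2$ lags $l_1,\dots,l_r\in\mathbb Z$, \eqref{eq:gamma} gives
\[
\val=\Delta^{r-1}\sum_{j_1+\dots+j_r=l_1+\dots+l_r}b_{j_1}\cdots b_{j_r}.
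\]
Since $b$ is integrable and of bounded variation, a cycle with $k$ backward edges has value
\[
(-1)^kb^{*r}\Big(\sum_e\pm t_{l_e}\Big)+\mathrm O(\Delta).
\]
Note that $b^{*2}=-R$, $b^{*3}=-R*b$ and $b^{*4}(0)=\|R\|_2^2$.

\emph{Figure eights.} These have one vertex of degree four, with label $I$ say, and two petals. A loop with lag $j$ gives the factor $\one_{|I|>j}$. Two parallel edges with the same lag give, in either direction, the factor
\[
2(\gamma_0-\gamma_{|I|})=2\Delta\sum_{k\ge0}\bar a_k\one_{|I|>k}.
\]
Also $\Delta^{-1}\sum_{\min I=0,\,|I|>j}\mu_I=\bar a_j$. Up to $\mathrm o(1)$, the values with zero, one and two double petals are thus
\[
a(t_j\vee t_{j'}),\qquad2\int a(r)a(r\vee t_j)\dd r,\qquad \mathcal Q:=4\iint a(s)a(r)a(s\vee r)\dd s\dd r .
\]
Each figure eight carries the factor $\kappa_4=\mathfrak K_4$.

(i) There are two cycles and one figure eight, all of bounded span. They give $R(t_j-t_{j'})$, $-R(t_j+t_{j'})$ and $\mathfrak K_4a(t_j\vee t_{j'})$.

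(ii) Only two parallel edges are compatible with \eqref{eq:cycle}, and their span is $t_l+\mathrm O(1)$.

(iii) Of the eight triangles, four traverse the long edges in opposite directions, and each has value $(R*b)(t_j)+\mathrm o(1)$. There are also two figure eights, with the loop at either end of the parallel long edges. All spans are $t_l+\mathrm O(1)$. It remains to note that $(R*b)(s)=\int_0^\infty a(r)[R(s-r)-R(s+r)]\dd r$.

(iv) Boundedness was shown after \eqref{eq:graph}. A connected loopless graph with four edges and all degrees at least two is a quadruple edge, a triangle with one edge doubled, a four-cycle or a figure eight. The condition on the lags excludes the first two. In a four-cycle, equal lags must be traversed in opposite directions, so the value is $\|R\|_2^2+\mathrm o(1)$. The contributing graphs are:
\begin{center}
\begin{tabular}{lccc}
graph & weight & number with span $t_l\vee t_{l'}$ & number with span $t_l+t_{l'}$\\ \hline
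cycle $l,l',l,l'$ & $\|R\|_2^2$ & 0 & 4\\
cycle $l,l,l',l'$ & $\|R\|_2^2$ & 4 & 4\\
figure eight & $\mathfrak K_4\mathcal Q$ & 2 & 2
\end{tabular}
\end{center}
The two spans give the factors $x_l\wedge x_{l'}$ and $(x_l+x_{l'}-1)^+$. By \eqref{eq:varZ}, the total is $\mathcal K(x_l,x_{l'})$.
\end{proof}

\end{document}
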